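\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rM}{\mathrm M}\newcommand{\rS}{\mathrm S}\newcommand{\rJ}{\mathrm J}
\newcommand{\FM}{\mathrm{FM}}\newcommand{\FS}{\mathrm{FS}}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\epsilon}\newcommand{\tp}[1]{{}^{\mathrm t}#1}
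\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\title{Effective Modularity of Truncated Fourier--Jacobi Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a finite sequence of Jacobi forms satisfying the involution condition is the beginning of the Fourier--Jacobi expansion of a paramodular form, as soon as its length exceeds a fixed power of the weight plus the level. Hence Jacobi restriction computes spaces of paramodular forms in deterministic polynomial time, also in weight~$2$. For vector-valued Siegel modular forms of any genus, we show that a precision linear in the weight and independent of the level suffices. This is optimal up to a constant.

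\medskip\noindent
\textbf{Jacobi restriction $\blacksquare$ Paramodular forms $\blacksquare$ Formal Fourier--Jacobi series}

\noindent
\textbf{MSC Primary: 11F46 $\blacksquare$ MSC Secondary: 11F50, 11Y16}
\end{abstract}

\tableofcontents
\bigskip

\noindent
The Fourier--Jacobi expansion presents a Siegel modular form as a sequence of Jacobi forms, which are much easier to compute than the form itself. Conversely, a sequence of Jacobi forms whose Fourier coefficients have the evident symmetries is known to be the expansion of a modular form~\cite{aip,br15}. This is a statement about infinitely many Jacobi forms, while a computation sees only finitely many. In this paper we bound the number of Jacobi forms that are needed to guarantee modularity.

Fix a level $N\ge1$, a weight $k\ge0$, and a sign $\eps$. Let $\rM_k(K(N))^\eps\supseteq\rS_k(K(N))^\eps$ be the spaces of paramodular forms and cusp forms with Fricke eigenvalue~$\eps$. Their elements have expansions $\sum_m\phi_m(\tau,z)\,e(Nm\omega)$ with Jacobi forms $\phi_m\in\rJ_{k,Nm}$ that satisfy the \emph{involution condition}
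\begin{equation}\label{eq:inv}
c(\phi_m;n,r)=\eps\,c(\phi_n;m,-r).
\end{equation}
We write $\FM_k^\eps(N)[d]$ for the space of tuples $(\phi_0,\dots,\phi_d)$ of such Jacobi forms that satisfy~\eqref{eq:inv} for all $n,m\le d$, and $\FS_k^\eps(N)[d]$ for the subspace of tuples of cusp forms.

The computation of these spaces is known as \emph{Jacobi restriction}~\cite{ipy,bpy,psy17}. It is a principal tool for testing the Paramodular Conjecture of Brumer and Kramer~\cite{bk}, which concerns weight~$2$. This weight is not cohomological, and the methods based on quinary forms~\cite{dprt} do not reach it. Aoki, Ibukiyama, and Poor~\cite[Corollary~1.2]{aip} showed that the dimension of $\FM_k^\eps(N)[d]$ is at least that of $\rM_k(K(N))^\eps$ for $d>Nk/6$, with equality for sufficiently large~$d$. To our knowledge, no bound was known in general for the depth at which equality occurs. Thus Jacobi restriction certified only upper bounds, and existence had to be shown by a separate construction, for instance by Borcherds products~\cite{psy18}. Our main result, proved in Section~\ref{sec:proj}, supplies a polynomial bound.

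\begin{maintheorem}[Effective Jacobi restriction]\label{thm:A}
There is an effectively computable absolute constant $A$ such that for all $N\ge1$, $k\ge0$, $\eps=\pm1$, and $d\ge(k+N+1)^A$, truncation of Fourier--Jacobi expansions yields isomorphisms
\[
\rM_k(K(N))^\eps\cong\FM_k^\eps(N)[d]
\qquad\text{and}\qquad
\rS_k(K(N))^\eps\cong\FS_k^\eps(N)[d].
\]
\end{maintheorem}

\begin{maincorollary}\label{cor:B}
There is a deterministic algorithm that, given $N$, $k$, $\eps$, and $D$, computes the Fourier coefficients with $n,m\le D$ of bases of\/ $\rM_k(K(N))^\eps$ and $\rS_k(K(N))^\eps$ in time polynomial in $N+k+D$.
\end{maincorollary}

\begin{remark}
We make no attempt to optimize $A$. The depth that our proof provides is far larger than the depths used in practice.
\end{remark}

Condition~\eqref{eq:inv} involves a single cusp and a single symmetry. If Fourier--Jacobi coefficients are given at all cusps, with all symmetries, we obtain the exact order of the required precision in every genus. Such data are conveniently encoded by a representation $\rho$ of $\Sp_{2g}(\ZZ)$ with finite image. We write $\rM^{(g)}_k(\rho)$ for the space of Siegel modular forms of weight $k$ and type $\rho$. The space $\FM^{(g)}_k(\rho)[M]$ of symmetric Fourier--Jacobi series truncated at index $M$ is introduced in Definition~\ref{def:trunc}.

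\begin{maintheorem}[Linear precision]\label{thm:C}
For every $g\ge2$ there is an effectively computable constant $C_g$ such that for all $k\ge0$, all $\rho$ with finite image, and all $M\ge C_g(k+1)$, truncation yields an isomorphism
\[
\rM^{(g)}_k(\rho)\cong\FM^{(g)}_k(\rho)[M].
\]
\end{maintheorem}

The bound depends on neither the level nor the dimension of $\rho$. Its order in $k$ cannot be improved, since the $j$-th power of a cusp form of level one has no Fourier--Jacobi coefficients of index less than~$j$.

The study of formal series of Jacobi forms began with Aoki~\cite{aoki}, who treated $N=1$, and with Ibukiyama, Poor, and Yuen~\cite{ipy}, who treated $N\le4$. In these cases a count of Jacobi forms matches the known dimension of the space of modular forms, and a count of this kind also controls the depth. General $N$ was settled in~\cite{aip}. For the full Siegel modular group, vector-valued formal series were shown to be modular by Bruinier~\cite{bruinier} and Raum~\cite{raum} in genus~$2$, and by Bruinier and Raum~\cite{br15} in all genera. Geometric approaches appear in~\cite{br24,flores,fan}, and Pollack~\cite{pollack} gave an analytic one for tube domains. These general results concern infinite series. We do not use them, and Theorems~\ref{thm:A} and~\ref{thm:C} reprove the main theorem of~\cite{aip} and the case of integral scalar weight in~\cite{br15}.

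We now outline the proofs. A truncated series defines a holomorphic function $F$, which is invariant under the Jacobi group and almost invariant under one further symmetry. We show that $F$ is close to a modular form. More precisely, we equip the space of truncated cuspidal series with a norm that involves only the first few coefficients, and show that subtracting a suitable cusp form halves this norm. This forces all truncated series to be modular.

Section~\ref{sec:growth} bounds the coefficients of a truncated paramodular series in terms of the norm. The induction follows the pattern of Pollack's quantitative Sturm bound~\cite{pollack}. His argument uses reduction theory for the Levi factor of the Siegel parabolic, which is not available under~\eqref{eq:inv} alone. We replace it by Diophantine approximation in the elliptic variable. In Section~\ref{sec:approx} we deduce that $F$ is almost invariant under all of $K(N)$ on a large region. The main obstacle is that we have no expansion at the other cusps. We show by subharmonicity that $F$ grows there at a rate below that at which the Bergman kernel decays. In Section~\ref{sec:proj} we integrate against this kernel to produce the desired cusp form. Small weights and non-cuspidal series are then handled by multiplication with cusp forms, a device also used in~\cite{bruinier}. In Section~\ref{sec:higher} all cusps are accessible. We can thus glue translates of $F$ and apply H\"ormander's estimate, which gives Theorem~\ref{thm:C}.

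\section{Siegel modular forms and truncated series}\label{sec:prelim}

We write $e(x)=\exp(2\pi i\tr x)$ and $T[u]=\tp{u}Tu$. The letter $C$ denotes an effectively computable positive constant, which may change from one occurrence to the next. It is absolute in Sections~\ref{sec:growth} to~\ref{sec:proj}, and depends only on the genus in Section~\ref{sec:higher}. A general reference is~\cite{klingen}.

\subsection{Functions on the symplectic group}

Let $G=\Sp_{2g}(\RR)$, and let $K\subset G$ be the stabilizer of $i=i1_g\in\HH_g$. We set $\rot(u)=\diag(u,\tp{u}^{-1})$ and $\trans(b)=\sm{1}{b}{0}{1}$. The operator norm on $G$ satisfies $\|x^{-1}\|=\|x\|$. We decompose $Z=X+iY\in\HH_g$ as
\[
Z=\sm{\tau}{z}{\tp{z}}{\omega},\qquad \tau\in\HH_{g-1},\quad y=\im\tau,\quad z=\tau\alpha+\beta,\quad t=\im\omega-y[\alpha],
\]
with real $\alpha,\beta$. Then $\det Y=t\det y$.

Given a weight $k$ and a function $F$ on $\HH_g$, we put $F^\sharp(x)=(F|_kx)(i)$ for $x\in G$. If $Z=x\,i$, then $|F^\sharp(x)|=(\det Y)^{k/2}|F(Z)|$, and the eigenvalues of $Y$ lie between $\|x\|^{-2}$ and $\|x\|^2$. A modular form of positive weight is a cusp form if and only if $F^\sharp$ is bounded.

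We let $G$ act on row vectors from the right and set $\|v\|_Z=\|vx\|$. Explicitly,
\begin{equation}\label{eq:norm}
\|(p,q)\|_Z^2=pY\,\tp{p}+(q+pX)Y^{-1}\,\tp{(q+pX)}.
\end{equation}
In particular, the vector $v_0=(0,\dots,0,1)$ satisfies $\|v_0\|_Z^2=1/t$.

We will detect modularity by the following observation.

\begin{lemma}\label{la:half}
Let $E_0$ be a subspace of a finite dimensional normed space $(E,\mu)$. If for every $f\in E$ there is $f_0\in E_0$ with $\mu(f-f_0)\le\frac12\mu(f)$, then $E_0=E$.
\end{lemma}

\begin{proof}
By iteration, $E_0$ is dense in $E$.
\end{proof}

\subsection{The paramodular group}

Let $g=2$. It is convenient to conjugate $K(N)$ by $\delta=\rot(\diag(1,\sqrt N))$. This yields
\[
\Gamma=\delta K(N)\delta^{-1}=\bigl\{\gamma\in G:\ \gamma_{ij}\in\ZZ\text{ if $i+j$ is even},\ \gamma_{ij}\in\sqrt N\,\ZZ\text{ if $i+j$ is odd}\bigr\}.
\]
The Fricke involution becomes $W=\rot\sm{0}{1}{-1}{0}\in K$. It normalizes $\Gamma$ and sends $(\tau,z,\omega)$ to $(\omega,-z,\tau)$. We identify paramodular forms with modular forms for $\Gamma$. Their Fourier--Jacobi expansions are then sums of the functions
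\[
\psi_m(Z)=\phi_m\bigl(\tau,z/\sqrt N\bigr)\,e(m\omega).
\]
Let $\Gamma_1$ and $\Gamma_2$ be the stabilizers in $\Gamma$ of $v_0$ and of $(0,0,1,0)$. Then $\Gamma_1$ is the Jacobi group, so that $\psi_m|_k\gamma=\psi_m$ for $\gamma\in\Gamma_1$. Further, $W\Gamma_2W^{-1}=\Gamma_1$.

Most of our work goes into the following special case of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:cusp}
There are effectively computable absolute constants $k_0$ and $A_0$ such that truncation $\rS_k(K(N))^\eps\to\FS_k^\eps(N)[d]$ is bijective whenever $k\ge\max\{k_0,N\}$ and $d\ge k^{A_0}$.
\end{proposition}

Until the end of Section~\ref{ssec:bergman} we assume these two inequalities, and we enlarge $k_0$ and $A_0$ finitely many times. The constants $C$ do not depend on $k_0$ and $A_0$.

\section{Growth of truncated series}\label{sec:growth}

\subsection{Jacobi cusp forms}

For a cusp form $\phi\in\rJ_{k,Nm}$ with $m\ge1$, consider the bounded function
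\[
\Phi(\tau,\alpha,\beta)=y^{k/2}e^{-2\pi m\alpha^2y}\,\bigl|\phi\bigl(\tau,(\alpha\tau+\beta)/\sqrt N\bigr)\bigr|.
\]
It is periodic modulo $\sqrt N$ in $\alpha$ and $\beta$, and invariant under $(\tau,(\alpha,\beta))\mapsto(\gamma\tau,(\alpha,\beta)\gamma^{-1})$ for $\gamma\in\SL_2(\ZZ)$. We set
\[
\|\phi\|=\sup\Phi,\qquad \sigma(\phi)=\sup_{y=1/2}\Phi .
\]
To a Fourier index $(n,r)$ of $\phi$ we attach $s=n-r^2/4Nm$ and $\alpha_r=-r/(2m\sqrt N)$. We have $1/4Nm\le s\le n$, and for each $n$ there are at most $5\sqrt{Nmn}$ values of $r$. The Fourier expansion, and the integral formula for its coefficients at $\alpha=\alpha_r$, give
\begin{gather}
\Phi(\tau,\alpha,\beta)\le y^{k/2}\sum_{n,r}|c(\phi;n,r)|\exp\bigl(-2\pi y(s+m(\alpha-\alpha_r)^2)\bigr),\label{eq:upper}\\
|c(\phi;n,r)|\le y^{-k/2}e^{2\pi ys}\sup_{\im\tau=y}\Phi\qquad\text{for all }y>0.\label{eq:coef}
\end{gather}

\begin{lemma}\label{la:jacobi}
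We have $|c(\phi;n,r)|\le e^{2\pi}n^{k/2}\|\phi\|$ and $\|\phi\|\le(km)^{2k}\sigma(\phi)$.
\end{lemma}

\begin{proof}
The first bound is~\eqref{eq:coef} with $y=1/s$. For the second, it suffices by invariance to bound $\Phi$ for $y\ge\sqrt3/2$. For such $y$ we have $2\pi y-\pi\ge y+1$. Inserting~\eqref{eq:coef} at height $1/2$ into~\eqref{eq:upper}, we find
\[
\Phi\le 2^{k/2}\sigma(\phi)\sum_{n,r}y^{k/2}e^{-ys}\cdot e^{-s-m(\alpha-\alpha_r)^2}.
\]
Here $y^{k/2}e^{-ys}\le(k/2es)^{k/2}\le(kNm)^{k/2}$. The remaining sum, taken first over $n$, is at most $C\sqrt{Nm}$. The claim follows, since $N\le k$ and $k$ is large.
\end{proof}

The next lemma allows us to move $\alpha$ close to $0$ by a small element of $\SL_2(\ZZ)$.

\begin{lemma}\label{la:dirichlet}
Given $\xi_1,\xi_2\in\RR$ and an integer $Q\ge2$, there are coprime integers $c_1,c_2$ with $|c_j|\le Q^2$ such that $c_2\xi_1-c_1\xi_2$ is within $2/Q$ of an integer.
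\end{lemma}

\begin{proof}
We may assume $0\le\xi_j<1$. By Dirichlet's theorem there are integers $1\le q\le Q^2$ and $0\le p_j\le q$ with $|q\xi_j-p_j|\le1/Q$. Choose coprime $c_1,c_2$ with $|c_j|\le q$ and $c_2p_1=c_1p_2$. Then $|c_2\xi_1-c_1\xi_2|\le(|c_1|+|c_2|)/qQ\le2/Q$.
\end{proof}

\subsection{Polynomial growth}

For $f=(\phi_m)\in\FS_k^\eps(N)[d]$ we define
\[
\mu=\mu(f)=\max_{1\le m\le k^{10}}\sigma(\phi_m).
\]
The next proposition shows in particular that $\mu$ is a norm.

\begin{proposition}\label{prop:growth}
We have $\|\phi_m\|\le(km)^{32k}\mu$ for all $1\le m\le d$.
\end{proposition}

\begin{proof}
For $m\le k^{10}$ this follows from Lemma~\ref{la:jacobi}. Let $m>k^{10}$, and put $Q=\lceil m^{1/8}\rceil$ and $n_0=m^{7/8}$.

Consider $(\tau,\alpha,\beta)$ with $y=1/2$ and $|\re\tau|\le1/2$. Apply Lemma~\ref{la:dirichlet} to $\alpha/\sqrt N$ and $\beta/\sqrt N$, and act by a matrix in $\SL_2(\ZZ)$ with bottom row $(c_1,c_2)$. This replaces $\alpha$ by $c_2\alpha-c_1\beta$. After a translation we obtain a point $(\tau',\alpha',\beta')$ with the same value of $\Phi$ and with
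\[
|\alpha'|\le2\sqrt N/Q,\qquad \tfrac1{128}m^{-1/2}\le \frac1{8Q^4}\le y'\le2 .
\]
Since $m^{1/8}\ge16N$, we have $m\alpha'^2\le n_0/4$. Hence for $n>n_0$
\[
s+m(\alpha'-\alpha_r)^2=n+r\alpha'/\sqrt N+m\alpha'^2\ge\bigl(\sqrt n-\sqrt m\,|\alpha'|\bigr)^2\ge n/4 .
\]

We now split~\eqref{eq:upper} at the point $(\tau',\alpha',\beta')$. By Lemma~\ref{la:jacobi}, the terms with $n>n_0$ contribute at most
\[
C\,2^{k/2}\|\phi_m\|\sum_{n>n_0}\sqrt{Nmn}\;n^{k/2}e^{-n/(100\sqrt m)}
\le m^{Ck}e^{-m^{3/8}/200}\|\phi_m\|\le\tfrac12(km)^{-2k}\|\phi_m\|,
\]
where we use $m^{3/8}\ge k\,m^{1/4}$. For $n\le n_0$, condition~\eqref{eq:inv} and Lemma~\ref{la:jacobi} give $|c(\phi_m;n,r)|\le e^{2\pi}m^{k/2}\|\phi_n\|$. These terms therefore contribute at most $\frac12m^k\max_{n\le n_0}\|\phi_n\|$.

The sum of the two contributions bounds $\sigma(\phi_m)$. The second part of Lemma~\ref{la:jacobi} now yields
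\[
\|\phi_m\|\le(km)^{2k}m^k\max_{n\le n_0}\|\phi_n\|\le m^{4k}\max_{n\le m^{7/8}}\|\phi_n\|.
\]
The proposition follows by induction, because $4+\frac78\cdot32=32$.
\end{proof}

We attach to $f$ the holomorphic, $\Gamma_1$-invariant function $F=\sum_{m\le d}\psi_m$ on $\HH_2$.

\begin{lemma}\label{la:F}
For $x\in G$ we have
\begin{align}
|F^\sharp(x)|&\le\mu\,(k+k\|v_0x\|)^{Ck},\label{eq:crude}\\
|F^\sharp(Wx)-\eps F^\sharp(x)|&\le\mu\,e^{-2\sqrt d}\qquad\text{if }\|x\|\le d^{1/4}.\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:growth}, $|F^\sharp(x)|\le\mu\sum_{m\ge1}t^{k/2}e^{-2\pi mt}(km)^{32k}$, where $1/t=\|v_0x\|^2$. We obtain~\eqref{eq:crude} from the estimates
\[
m^{32k}e^{-\pi mt}\le(32k/t)^{32k},\qquad t^{k/2}e^{-\pi mt/2}\le k^{k/2},\qquad \sum_{m\ge1}e^{-\pi mt/2}\le1/t .
\]

In the Fourier expansion of $F|_kW-\eps F$, all terms with $n,m\le d$ cancel by~\eqref{eq:inv}. The other terms have $j=n+m>d$, and their coefficients are at most $\mu(kj)^{33k}$ in absolute value. There are at most $C\sqrt Nj^2$ of them for each $j$. The eigenvalues of $Y$ lie between $d^{-1/2}$ and $d^{1/2}$. Hence the left hand side of~\eqref{eq:W} is at most
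\[
\mu\,d^{k/2}\sum_{j>d}(kj)^{34k}e^{-2\pi j/\sqrt d}.
\]
This is less than $\mu e^{-2\sqrt d}$, since $d\ge k^{10}$.
\end{proof}

\section{Approximate modularity}\label{sec:approx}

We keep $f$, $F$, and $\mu$ as in the previous section.

\subsection{Short words in the two Jacobi groups}

Consider the lattice $\Lambda$ of row vectors $v=(\sqrt Na_1,b_1,\sqrt Na_2,b_2)$ with $a_j,b_j\in\ZZ$. We call $v$ \emph{good} if $\gcd(Na_1,Na_2,b_1,b_2)=1$. The second and fourth rows of any $\gamma\in\Gamma$ lie in $\Lambda$ and have symplectic pairing $\pm1$. Therefore $v_0\gamma$ is good.

\begin{lemma}\label{la:words}
For every good $v$ there are $\gamma_1,\dots,\gamma_6\in\Gamma_1\cup\Gamma_2$ with $\|\gamma_j\|\le CN\|v\|$ and $v\gamma_1\cdots\gamma_6=v_0$.
\end{lemma}

\begin{proof}
The copy of $\SL_2(\ZZ)$ that acts on the odd coordinates lies in $\Gamma_1$, and the one that acts on the even coordinates lies in $\Gamma_2$. One element of each moves $v$ to $(\sqrt Na,b,0,0)$, where $\gcd(Na,b)=1$. Next, $\trans\sm{0}{\sqrt N}{\sqrt N}{0}\in\Gamma_1$ moves this vector to $(\sqrt Na,b,\sqrt Nb,Na)$. Its even coordinates are coprime, so that the two copies of $\SL_2(\ZZ)$ move it to $(0,0,\sqrt Na',1)$. Finally, we apply $\rot\sm{1}{\sqrt Na'}{0}{1}\in\Gamma_2$. Each element of $\SL_2(\ZZ)$ can be chosen with entries bounded by those of the pair on which it acts, or equal to the identity if that pair is zero. This gives the norm bounds.
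\end{proof}

\begin{proposition}\label{prop:inv}
If $\gamma\in\Gamma$ and $\|x\|,\|\gamma x\|\le d^{1/100}$, then $|F^\sharp(\gamma x)-F^\sharp(x)|\le\mu e^{-\sqrt d}$.
\end{proposition}

\begin{proof}
We have $\|\gamma\|\le d^{1/50}$. Lemma~\ref{la:words} for $v=v_0\gamma$ gives $\gamma=\gamma_0\gamma_6^{-1}\cdots\gamma_1^{-1}$ with $\gamma_0\in\Gamma_1$. The points $x_j=\gamma_j^{-1}\cdots\gamma_1^{-1}x$ have norm at most $(Ck)^6d^{13/100}\le d^{1/4}$.

Elements of $\Gamma_1$ do not change the value of $F^\sharp$. If $\gamma_j\in\Gamma_2$, then $F^\sharp(Wx_j)=F^\sharp(Wx_{j-1})$, so that $|F^\sharp(x_j)-F^\sharp(x_{j-1})|\le2\mu e^{-2\sqrt d}$ by~\eqref{eq:W}. We add these estimates.
\end{proof}

\subsection{Growth at the other cusps}

Combining Proposition~\ref{prop:inv} with~\eqref{eq:crude}, we can bound $F^\sharp(x)$ whenever $vx$ is short for some good $v$. The next lemma provides such vectors.

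\begin{lemma}\label{la:good}
If $\Lambda x$ contains three linearly independent vectors of length at most $P$, then there is a good $v$ with $\|vx\|\le CNP$.
\end{lemma}

\begin{proof}
Let $\Lambda'\subset\Lambda$ be the primitive sublattice of rank $3$ that corresponds to the three vectors. It has a basis $e_1,e_2,e_3$ with $\|e_jx\|\le CP$; see~\cite[Chapter~V]{cassels}. For a prime $p\mid N$, the image of $\Lambda'$ in $\Lambda/p\Lambda$ has dimension $3$. It is therefore not contained in the plane $b_1=b_2=0$.

By the Chinese Remainder Theorem, some combination of the $e_j$ with coefficients in $\{1,\dots,N\}$ has $(b_1,b_2)\not\equiv0\pmod p$ for all $p\mid N$. Dividing it by the greatest common divisor of $a_1,a_2,b_1,b_2$, we obtain a good vector.
\end{proof}

If $N$ is not squarefree, there are cusps near which no good vector is short. We reach them by means of holomorphic discs. Let $\nu(x)$ be the operator norm of $x$ on $\bigwedge^2\RR^4$. If the singular values of $x$ are $e^{\pm t_1},e^{\pm t_2}$ with $t_j\ge0$, then $\nu(x)=e^{t_1+t_2}$. Thus $\nu$ is submultiplicative, bi-invariant under $K$, and invariant under inversion. It satisfies $\|x\|\le\nu(x)\le\|x\|^2$. We set
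\[
R=d^{1/2000}.
\]

\begin{proposition}\label{prop:sub}
If $\nu(x)\le R$, then $|F^\sharp(x)|\le\mu\,k^{Ck}\,\nu(x)^{2k/3}$.
\end{proposition}

\begin{proof}
Write $\nu=\nu(x)$. Let $\delta_1=\diag(N^{-1/2},1,N^{1/2},1)\in G$ and $\Lambda_1=\ZZ^4\delta_1$, so that $N\Lambda_1\subseteq\Lambda$. By Siegel's reduction theory, $\delta_1x=\gamma'p\kappa$ with $\gamma'\in\Sp_4(\ZZ)$, $\kappa\in K$, and
\[
p=\trans(X)\rot\sm{1}{0}{\xi}{1}\rot\bigl(\diag(\sqrt{y_1},\sqrt{y_2})\bigr),\qquad y_1\ge\tfrac{\sqrt3}2,\quad y_2\ge\tfrac34y_1 .
\]
The wedge product of the last two rows of $p$ has length $(y_1y_2)^{-1/2}$. It is the image of a nonzero integral bivector under $\delta_1x\kappa^{-1}$, and so its length is at least $1/(\sqrt N\nu)$. We conclude that
\begin{equation}\label{eq:y1}
y_1\le C\sqrt N\,\nu .
\end{equation}

Let $\iota\colon\SL_2(\RR)\to G$ be the embedding on the odd coordinates, and let $\kappa_\vartheta\in\SL_2(\RR)$ be the rotation by $\vartheta$. Put
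\[
s_\vartheta=\kappa_\vartheta\diag(y_1^{-1/2},y_1^{1/2}),\qquad x_\vartheta=x\kappa^{-1}\iota(s_\vartheta).
\]
Then $\|x_\vartheta\|\le Ck\nu^2$. In the coordinate $\zeta=(si-i)/(si+i)$ of the unit disc, $|F^\sharp(x\kappa^{-1}\iota(s))|$ equals $(1-|\zeta|^2)^{k/2}$ times the absolute value of a holomorphic function of $\zeta$. The elements $s_\vartheta$ traverse the circle $1-|\zeta|^2=4y_1/(1+y_1)^2$ at constant speed. Subharmonicity gives
\begin{equation}\label{eq:jensen}
\log|F^\sharp(x)|\le\frac k2\log(2y_1)+\frac1{2\pi}\int_0^{2\pi}\log|F^\sharp(x_\vartheta)|\,d\vartheta .
\end{equation}

Suppose first that $|\cos\vartheta|\ge1/k$. The lattice $\Lambda_1x_\vartheta$ is spanned by the rows $r_1,\dots,r_4$ of $p\,\iota(s_\vartheta)$. We have $r_4=(0,0,0,y_2^{-1/2})$, and the second coordinates of $r_1$ and $r_3$ vanish. Their odd coordinates span a plane lattice of covolume $1$, in which $r_3$ gives the vector $(\pm y_1^{-1}\sin\vartheta,\cos\vartheta)$. The length of this vector lies between $1/k$ and $2$, so that the plane lattice has a basis of length at most $Ck$. Adjusting lifts of this basis by multiples of $r_4$, we find three independent vectors of length at most $Ck$ in $\Lambda_1x_\vartheta$.

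Lemma~\ref{la:good} now provides a good $v$ with $\|vx_\vartheta\|\le Ck^3$, and hence $\|v\|\le Ck^4\nu^2$. By Lemma~\ref{la:words} we have $v=v_0\gamma$ for some $\gamma\in\Gamma$ with $\|\gamma x_\vartheta\|\le Ck^{31}\nu^{14}$. Both $\|x_\vartheta\|$ and $\|\gamma x_\vartheta\|$ are at most $d^{1/100}$ if $A_0$ is large. Proposition~\ref{prop:inv}, together with~\eqref{eq:crude} at $\gamma x_\vartheta$, yields
\[
|F^\sharp(x_\vartheta)|\le\mu k^{Ck}.
\]

The remaining $\vartheta$ make up a proportion of at most $1/k$ of the circle. For them~\eqref{eq:crude} gives $|F^\sharp(x_\vartheta)|\le\mu(k\nu)^{Ck}$. Inserting both bounds and~\eqref{eq:y1} into~\eqref{eq:jensen}, we obtain $|F^\sharp(x)|\le\mu k^{Ck}\nu^{k/2+C}$. This proves the proposition if $k_0$ is large.
\end{proof}

\section{Projection to paramodular forms}\label{sec:proj}

\subsection{The Bergman kernel}\label{ssec:bergman}

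Let $\cK$ be the function on $G$ that is attached in weight $k$ to $\det((Z+i)/2i)^{-k}$. It satisfies $\cK(h^{-1})=\overline{\cK(h)}$ and $|\cK(h)|=(\cosh t_1\cosh t_2)^{-k}$. Hence
\begin{equation}\label{eq:K}
\nu(h)^{-k}\le|\cK(h)|\le4^k\nu(h)^{-k}.
\end{equation}
We fix a Haar measure on $G$. Its density in Cartan coordinates is at most $C\nu^4$, so that $\{\nu\le s\}$ has volume at most $Cs^5$.

For every compact set $B\subset G$ that is bi-invariant under $K$, we have
\begin{equation}\label{eq:mean}
\int_BF^\sharp(xh)\,\overline{\cK(h)}\,dh=I_B\,F^\sharp(x),\qquad I_B=\int_B|\cK(h)|^2\,dh .
\end{equation}
Indeed, $F^\sharp(xh)/\cK(h)$ is a holomorphic function of $h\,i\in\HH_2$, and the center of $K$ acts on the bounded model of $\HH_2$ by scalar rotations. Thus~\eqref{eq:mean} is the mean value property.

\begin{proposition}\label{prop:bergman}
There is $F_0\in\rS_k(K(N))^\eps$ such that
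\[
|F^\sharp(x)-F_0^\sharp(x)|\le\mu\,k^{Ck}R^{-k/8}\qquad\text{whenever }\nu(x)\le k^{20}.
\]
\end{proposition}

\begin{proof}
In each coset $\Gamma h$ choose, measurably, an element $h^*$ at which $\nu$ is minimal. Set $\tilde F(h)=F^\sharp(h^*)$ if $\nu(h^*)\le R$, and $\tilde F(h)=0$ otherwise. Then $\tilde F$ is bounded and left invariant under $\Gamma$. By Propositions~\ref{prop:sub} and~\ref{prop:inv},
\[
|\tilde F(h)|\le\mu k^{Ck}\nu(h)^{2k/3}\ \text{ for all }h,\qquad
|\tilde F(h)-F^\sharp(h)|\le\mu e^{-\sqrt d}\ \text{ if }\nu(h)\le R .
\]

We may assume $R\ge k^{40}$. Let $B=\{\nu\le\sqrt R\}$. By~\eqref{eq:K} we have $I_B\ge C^{-k}$. Define
\[
F_1^\sharp(x)=I_B^{-1}\int_G\tilde F(xh)\,\overline{\cK(h)}\,dh=I_B^{-1}\int_G\tilde F(h)\,\cK(h^{-1}x)\,dh .
\]
The integrals converge absolutely and locally uniformly. The first one shows that $F_1^\sharp$ is bounded and left invariant under $\Gamma$. The second one shows that it arises from a holomorphic function $F_1$ of weight $k$. Thus $F_1$ is a cusp form.

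Let $\nu(x)\le k^{20}$. Then $\nu(xh)\le R$ for $h\in B$. Comparing with~\eqref{eq:mean}, we find
\[
|F_1^\sharp(x)-F^\sharp(x)|\le\mu C^ke^{-\sqrt d}+\mu k^{Ck}\int_{\nu(h)>\sqrt R}\nu(h)^{-k/3}\,dh\le\mu k^{Ck}R^{-k/8}.
\]
The same bound holds at $Wx$. In view of~\eqref{eq:W}, the form $F_0=\frac12(F_1+\eps F_1|_kW)$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
If the truncation of a cusp form vanishes, then Proposition~\ref{prop:growth}, applied to its truncations at all larger depths, shows that the form vanishes. It remains to prove surjectivity.

Let $f_0$ be the truncation of the form $F_0$ in Proposition~\ref{prop:bergman}. Consider the points $Z$ with
\[
y=\tfrac12,\qquad t=k^{-10},\qquad |\re\tau|\le\tfrac12,\qquad |\re\omega|\le\tfrac12,\qquad 0\le\alpha,\beta\le\sqrt N .
\]
They are of the form $x\,i$ with $\|x\|\le Ck^6$, so that $\nu(x)\le k^{20}$. Let $m\le k^{10}$, and let $\Phi_m$ be the function attached to the $m$-th coefficient of $f-f_0$. Integration of $(F-F_0)\,e(-m\omega)$ over $\re\omega$ gives
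\[
t^{k/2}e^{-2\pi mt}\,\Phi_m(\tau,\alpha,\beta)\le\mu(f)\,k^{Ck}R^{-k/8}.
\]
Since $mt\le1$, we conclude that $\mu(f-f_0)\le k^{Ck}d^{-k/16000}\mu(f)$. The constant $C$ does not depend on $A_0$. Hence $\mu(f-f_0)\le\frac12\mu(f)$ if $A_0$ is large, and Lemma~\ref{la:half} applies.
\end{proof}

\subsection{Small weights and non-cuspidal series}

\begin{lemma}\label{la:h}
For every $N$ there is a weight $w$ with $k_0N\le w\le120k_0N^4$ such that the elements of\/ $\rS_w(K(N))^+$ have no common zero on $\HH_2$.
\end{lemma}

\begin{proof}
Igusa's cusp form $\chi_{10}$ vanishes exactly on the $\Sp_4(\ZZ)$-orbit of $\{z=0\}$, and on $\{z=0\}$ the form $\chi_{12}$ is a nonzero multiple of $\Delta(\tau)\Delta(\omega)$; see~\cite{igusa}. Hence a general linear combination $\chi$ of $\chi_{10}^6$ and $\chi_{12}^5$ is nonzero at any prescribed finite set of points.

Reduction of the entries $\gamma_{22},\gamma_{24},\gamma_{42},\gamma_{44}$ defines a homomorphism $\Gamma\to\SL_2(\ZZ/N\ZZ)$. Its kernel $\Gamma'$ lies in $\delta\,\Sp_4(\ZZ)\delta^{-1}$ and has index at most $2N^3$ in $\Gamma^+=\Gamma\cup\Gamma W$. The product of the forms $\chi|_{60}\,\delta^{-1}\gamma$ over $\gamma\in\Gamma'\backslash\Gamma^+$ is a cusp form for $\Gamma^+$. For suitable $\chi$ it is nonzero at a given point. We raise it to the power $k_0N$.
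\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $w$ as in Lemma~\ref{la:h}. Choose $A$ such that $(k+N+1)^A\ge(k+k_0+N+2w)^{A_0}$ for all $k$ and $N$. If $F\in\rM_k(K(N))^\eps$ has vanishing truncation, then so has the cusp form $Fh$ for any nonzero $h\in\rS_w(K(N))^+$. By Proposition~\ref{prop:cusp}, $F=0$. This proves injectivity, and does so for all weights up to $k+k_0+N$.

Let $f\in\FM_k^\eps(N)[d]$, and let $h$ be as before. Let $\ell\ge1$ be the least index of a nonzero Fourier--Jacobi coefficient of $h$. By~\eqref{eq:inv}, the Fourier expansion of $h$ is supported on $n,m\ge\ell$. Therefore the coefficients of the product $fh$ with $m\le d+\ell$ are defined, and those with $n,m\le d+\ell$ involve only coefficients of $f$ with $n,m\le d$. It follows that $fh\in\FS_{k+w}^\eps(N)[d+\ell]$. By Proposition~\ref{prop:cusp} it is the truncation of a cusp form $F_h$.

For two choices $h$ and $h'$, the cusp form $F_hh'-F_{h'}h$ has vanishing truncation at depth $d$, and so it is zero. By Lemma~\ref{la:h}, the quotient $F=F_h/h$ is holomorphic on $\HH_2$. Hence $F\in\rM_k(K(N))^\eps$ by the Koecher principle. The expansions of $Fh$ and $fh$ agree up to index $d+\ell$. Holomorphic functions of $(\tau,z)$ form an integral domain, and therefore $f$ is the truncation of $F$.

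Finally, suppose that $f$ is cuspidal. If $k=0$, then $F$ is constant and hence zero. Otherwise, choose $j$ minimal with $jk\ge\max\{k_0,N\}$. By Proposition~\ref{prop:cusp}, $F^j$ has the same truncation as a cusp form. By injectivity, $F^j$ is a cusp form, and hence so is $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $d$ be the least integer that is at least $D$ and $(k+N+1)^A$. By~\cite[\S9]{ez}, weak Jacobi forms are polynomials in $E_4$, $E_6$, $\phi_{-2,1}$, $\phi_{0,1}$, and $\phi_{-1,2}$. For $m\le d$, the number of monomials of weight $k$ and index $Nm$ is polynomially bounded. So are the number and the bit size of their Fourier coefficients with $n\le Nd$, and these can be computed in polynomial time by multiplying power series.

The subspaces of Jacobi forms and of Jacobi cusp forms are cut out by the vanishing of coefficients with $|r|\le Nm$ and $n\le Nm/4$. Together with~\eqref{eq:inv}, this gives a system of linear equations over $\QQ$ of polynomial size. By Theorem~\ref{thm:A}, its solutions yield the desired bases.
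\end{proof}

\section{The case of higher genus}\label{sec:higher}

Let $g\ge2$, and let $\Gamma_1$ now denote the stabilizer of $v_0$ in $\Sp_{2g}(\ZZ)$. We fix a representation $\rho$ with finite image on a finite dimensional space $V$, together with an invariant scalar product. We write $\cF_g$ for Siegel's fundamental domain. On it we have
\[
\tfrac{\sqrt3}2\le Y_{11}\le\dots\le Y_{gg},\qquad C^{-1}Y\le\diag(Y_{11},\dots,Y_{gg})\le CY .
\]

\begin{definition}\label{def:trunc}
An element $f\in\FM_k^{(g)}(\rho)[M]$ is a family of vectors $c(T)\in V$, indexed by the rational positive semi-definite matrices $T$ of size $g$ with $T_{gg}\le M$, with the following properties:
\begin{enumerate}
\item[(i)] For each $m\le M$, the series $\psi_m(Z)=\sum_{T_{gg}=m}c(T)\,e(TZ)$ converges absolutely and locally uniformly on $\HH_g$, and $\psi_m|_k\gamma=\rho(\gamma)\psi_m$ for all $\gamma\in\Gamma_1$.
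\item[(ii)] We have $c(T[u])=\det(u)^k\rho(\rot u)^{-1}c(T)$ for all $u\in\GL_g(\ZZ)$ such that both sides are defined.
\end{enumerate}
We call $f$ \emph{cuspidal} if $c(T)=0$ for all singular $T$.
\end{definition}

All integral translations lie in $\Gamma_1$, so that $\rho(\trans b)\,c(T)=e(Tb)\,c(T)$. Hence the support of $c$ has bounded denominators. Moreover, $c(T)$ and $c(T')$ are orthogonal unless $T-T'$ is half-integral. Applying the Cauchy--Schwarz inequality to each class modulo half-integral matrices, we find for any complex numbers $a_T$ that
\begin{equation}\label{eq:CS}
\Bigl\|\sum_Ta_Tc(T)\Bigr\|^2\le\Bigl(\sup_{\text{classes}}\ \sum_{T\in\text{class}}|a_T|\Bigr)\sum_T|a_T|\,\|c(T)\|^2 .
\end{equation}
This is the source of uniformity in $\rho$.

Until the end of Section~\ref{ssec:glue} we assume that $f$ is cuspidal and $k\ge g+2$. We also assume $M\ge Ck$ with a sufficiently large constant.

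\subsection{Growth of Fourier coefficients}

The following is a version of Pollack's induction~\cite{pollack} in which the dependence on $k$ and $\rho$ is controlled.

\begin{proposition}\label{prop:growthg}
There is $s_0=Ck$ with the following property. Set
\[
\mu^2=\mu(f)^2=\sum_{T_{gg}\le s_0,\ \tr T\le gs_0}\|c(T)\|^2 .
\]
For every $\eta>0$ we have $\sum_T\|c(T)\|^2e^{-\eta\tr T}\le C_\eta^k\,\mu^2$, where $C_\eta$ depends only on $g$ and $\eta$.
\end{proposition}

\begin{proof}
For $\alpha\in\RR^{g-1}$ put $T_\alpha=T\bigl[\binom{1_{g-1}}{\tp{\alpha}}\bigr]$, so that $\tr TY=\tr yT_\alpha+T_{gg}t$. For $s\le M$ consider
\[
\Psi_s(\tau,\alpha,\beta)=\sum_{m\le s}e^{4\pi mt}\|\psi_m(Z)\|^2 .
\]
This does not depend on $\omega$, and $(\det y)^k\Psi_s$ is invariant under $\Gamma_1$. Let $\sigma(s)$ be the supremum of $\Psi_s$ over $\tau\in\cF_{g-1}$ and all $\alpha,\beta$. We may restrict it to $|\alpha_j|,|\beta_j|\le\frac12$. It is finite by absolute convergence, since $T_\alpha\ge0$.

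If $y=\lambda1_{g-1}$ with $\lambda\le1$, then every factor of automorphy of $\Sp_{2g-2}(\ZZ)$ at $\tau$ has absolute value at least $\lambda^{g}$. Thus $\Psi_s\le\lambda^{-2kg}\sigma(s)$ at such points. We apply Parseval's identity in $\re\tau$ and $\re z$, with $\lambda=k/\ell$. For all $\ell\ge k$ and all $\alpha$, this gives
\begin{equation}\label{eq:hecke}
\sum_{T_{gg}\le s,\ \tr T_\alpha\le\ell}\|c(T)\|^2\le(C\ell/k)^{2kg}\sigma(s).
\end{equation}

In the other direction, fix $m\le s$. Each class contains at most $C(1+s)^g(1+\ell)^C$ positive semi-definite matrices with $T_{gg}=m$ and $\tr T_\alpha\le\ell$. Hence~\eqref{eq:CS} gives, for $\tau\in\cF_{g-1}$,
\[
\Psi_s\le C(1+s)^g\sum_{T_{gg}\le s}\|c(T)\|^2e^{-\tr T_\alpha/C}.
\]
By~\eqref{eq:hecke}, the terms with $\tr T_\alpha>\ell_0=C_1(k+\log(1+s))$ contribute at most $\frac12\sigma(s)$, provided that the constant $C_1$ is large. Therefore
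\begin{equation}\label{eq:sturm}
\sigma(s)\le C(1+s)^g\sup_{|\alpha_j|\le1/2}\ \sum_{T_{gg}\le s,\ \tr T_\alpha\le\ell_0}\|c(T)\|^2 .
\end{equation}

Choose $s_0=Ck$ such that $\ell_0\le s/25$ for all $s\ge s_0$. For such $s$, the indices in~\eqref{eq:sturm} satisfy
\[
\sqrt{T_{jj}}\le\sqrt{\ell_0}+\tfrac12\sqrt s\le\tfrac7{10}\sqrt s\qquad\text{for }j<g .
\]
Hence $T_{11}\le s/2$ and $\tr T\le gs$. Taking $s=s_0$, we obtain $\sigma(s_0)\le C^k\mu^2$.

For $s_0\le s\le M$, we exchange the first and last coordinates by means of (ii), and apply~\eqref{eq:hecke} with $\alpha=0$. This yields $\sigma(s)\le(Cs/k)^{Ck}\sigma(s/2)$. We iterate this inequality and use~\eqref{eq:hecke} once more to find
\[
\sum_{\tr T\le\ell}\|c(T)\|^2\le\mu^2\exp\bigl(Ck\log^2(C\ell/k)\bigr)\qquad\text{for }\ell\ge s_0 .
\]
The right hand side is at most $C_\eta^k\,\mu^2e^{\eta\ell/2}$, and the proposition follows by summation.
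\end{proof}

In particular, $\mu$ is a norm on the space of cuspidal series, which is thus finite dimensional. Combining the proposition with~\eqref{eq:CS}, we obtain for every set $\Sigma$ of indices and all $Y\ge C^{-1}$ that
\begin{equation}\label{eq:tail}
\Bigl\|\sum_{T\in\Sigma}c(T)\,e(TZ)\Bigr\|\le C^k\mu\,\exp\Bigl(-\frac\pi2\inf_{T\in\Sigma}\tr TY\Bigr).
\end{equation}

\subsection{Gluing and the $L^2$ estimate}\label{ssec:glue}

Let $F=\sum_{m\le M}\psi_m$. For a primitive vector $v=v_0\gamma\in\ZZ^{2g}$, the function $F_v=\rho(\gamma)^{-1}F|_k\gamma$ depends only on $v$. It satisfies $F_v|_k\gamma'=\rho(\gamma')F_{v\gamma'}$ for $\gamma'\in\Sp_{2g}(\ZZ)$. Let $\lambda(Z)$ be the minimum of $\|v\|_Z$ over nonzero $v\in\ZZ^{2g}$.

\begin{lemma}\label{la:overlap}
If $Z\in\cF_g$, and $v$ is primitive with $\|v\|_Z\le2\lambda(Z)$, then
\[
\|F_v(Z)-F(Z)\|\le C^k\mu\,e^{-MY_{gg}/C}.
\]
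\end{lemma}

\begin{proof}
We have $\lambda(Z)^2\le\|v_0\|_Z^2\le C/Y_{gg}$. Suppose first that $Y_{gg}$ exceeds a sufficiently large constant. Then~\eqref{eq:norm} forces $v=(0,q)$, where $q$ is bounded and $q_j\ne0$ only if $Y_{jj}\ge Y_{gg}/C$. Write $v=v_0\rot(u)$ with $u$ in a fixed finite subset of $\GL_g(\ZZ)$. We have
\[
F_v(Z)=\sum_{T_{gg}\le M}\det(u)^k\rho(\rot u)^{-1}c(T)\,e(T[u]Z).
\]
By (ii), the only terms that survive in $F_v-F$ are those of this sum with $T[u]_{gg}>M$, and those of $F$ with $T[\tp{q}]>M$. In the first case $\tr T[u]Y\ge MY_{gg}/C$. In the second case $\tr TY\ge MY_{gg}/C$, by the condition on the support of $q$. The claim follows from~\eqref{eq:tail} at $uZ\,\tp{u}$ and at $Z$.

If $Y_{gg}$ is bounded, then $Z$ lies in a fixed compact set and $v$ in a fixed finite set. The group $\Sp_{2g}(\ZZ)$ is generated by $\Gamma_1$ and the elements $\rot(u)$ for permutation matrices $u$. For these $u$, the preceding argument bounds $F|_k\rot(u)-\rho(\rot u)F$ by $C^k\mu e^{-M/C}$ on any fixed compact set. We write $v=v_0\gamma$ for a fixed word $\gamma$ in the generators and add the errors. The factors of automorphy that occur are bounded by $C^k$.
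\end{proof}

\begin{proposition}\label{prop:cuspg}
If $k\ge g+2$ and $M\ge Ck$, then every cuspidal element of\/ $\FM_k^{(g)}(\rho)[M]$ is the truncation of a unique cusp form.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:growthg}, applied at arbitrarily large precision.

For primitive $v$ put $b_v(Z)=\max\{0,2-\|v\|_Z/\lambda(Z)\}$ and $\chi_v=b_v/\sum_{v'}b_{v'}$. At each point at most $5^{2g}$ of the $b_v$ are nonzero, and their sum is at least $1$. The functions $\log\|v\|_Z$ are uniformly Lipschitz for the invariant metric, and hence so are the $\chi_v$. The function
\[
\tilde F=\sum_v\chi_vF_v
\]
is locally Lipschitz and satisfies $\tilde F|_k\gamma=\rho(\gamma)\tilde F$ for all $\gamma\in\Sp_{2g}(\ZZ)$. We have $\bar\partial\tilde F=\sum_v(F_v-F)\,\bar\partial\chi_v$.

Write $\|\cdot\|_2$ for the Petersson norm on $\cF_g$, where forms of type $(0,1)$ are measured in the invariant metric. Since $\det Y\le Y_{gg}^g$ and $M\ge Ck$, Lemma~\ref{la:overlap} yields
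\[
\|\tilde F-F\|_2+\|\bar\partial\tilde F\|_2\le C^ke^{-M/C}\mu .
\]
Further, $F$ decays exponentially in $Y_{gg}$ on $\cF_g$, since $\psi_0=0$. Hence $\|\tilde F\|_2<\infty$.

Let $\Gamma'\subseteq\ker\rho$ be a torsion-free normal subgroup of finite index in $\Sp_{2g}(\ZZ)$. The quotient $\Gamma'\backslash\HH_g$ is a complete K\"ahler manifold. Functions of weight $k$ on it are forms of type $(g(g+1)/2,\,0)$ with values in the $(k-g-1)$-th power of the Hodge line bundle. The curvature of this power is $k-g-1$ times the K\"ahler form. By H\"ormander's estimate in the form given by Demailly~\cite[Th\'eor\`eme~4.1]{demailly}, the $L^2$ distance from $\tilde F$ to the holomorphic sections is at most $C(k-g-1)^{-1/2}$ times the $L^2$ norm of $\bar\partial\tilde F$.

Let $F_0$ be the orthogonal projection of $\tilde F$ to the holomorphic sections. It has type $\rho$, because the projection commutes with $\Sp_{2g}(\ZZ)/\Gamma'$. The integrals over $\Gamma'\backslash\HH_g$ are one and the same multiple of those over $\cF_g$. We conclude that
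\[
\|F-F_0\|_2\le C^ke^{-M/C}\mu
\]
with constants independent of $\rho$. Moreover, $F_0$ is a cusp form. Otherwise its Fourier--Jacobi coefficient of index $0$ would contribute a positive multiple of $\int^\infty t^{k-g-1}\,dt=\infty$ to $\|F_0\|_2^2$.

Let $f_0$ be the truncation of $F_0$. The domain $\cF_g$ contains all $Z$ with $|X_{ij}|\le\frac12$ and $Y$ in a suitable fixed ball. The function $\|F-F_0\|$ has period $1$ in the entries of $X$, since $\rho$ is unitary. Parseval's identity on this region, applied to the indices with $\tr T\le gs_0=Ck$, gives
\[
\mu(f-f_0)\le C^k\|F-F_0\|_2\le C^ke^{-M/C}\mu(f).
\]
This is at most $\frac12\mu(f)$ if $M\ge Ck$ with a large constant. We finish by Lemma~\ref{la:half}.
\end{proof}

\subsection{The final modularity statement}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a nonzero cusp form $h_0$ for $\Sp_{2g}(\ZZ)$ of weight $w\ge g+2$, for instance a suitable power of the product of the even theta constants. Since $\Sp_{2g}(\QQ)$ is dense in $G$, its translates $h=h_0|_w\gamma$ by rational $\gamma$ have no common zero. The finitely many $\Sp_{2g}(\ZZ)$-translates of any such $h$ form a vector-valued cusp form $H$, whose type $\pi$ is a permutation representation.

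Choose $C_g$ such that Proposition~\ref{prop:cuspg} applies in weights $k+w$ and $k+2w$ whenever $M\ge C_g(k+1)$. This choice does not depend on $\rho$ or $\pi$. Tensoring with $H$ shows that truncation is injective on $\rM_k^{(g)}(\rho)$.

Let $f\in\FM_k^{(g)}(\rho)[M]$, and let $\ell$ be the least index of a nonzero Fourier--Jacobi coefficient of $H$. Every $T$ in the support of $H$ satisfies $T[u]_{gg}\ge\ell$ for all $u\in\GL_g(\ZZ)$. As in the proof of Theorem~\ref{thm:A}, it follows that $f\otimes H$ is a cuspidal element of $\FM^{(g)}_{k+w}(\rho\otimes\pi)[M+\ell]$. It is therefore the truncation of a cusp form $F_H$.

For two choices $H$ and $H'$, uniqueness in weight $k+2w$ shows that $F_H\otimes H'$ and $F_{H'}\otimes H$ agree up to the order of the factors. At every point of $\HH_g$ some $H'$ is nonzero. Hence there is a holomorphic function $F\colon\HH_g\to V$ with $F_H=F\otimes H$ for all $H$. It has weight $k$ and type $\rho$, and so it is a modular form by the Koecher principle. The expansions of $F\otimes H$ and $f\otimes H$ agree up to index $M+\ell$, which implies that $f$ is the truncation of $F$.
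\end{proof}

\end{document}
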